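\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\St}{St}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
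\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[NCCRs of toric complete intersections]{Divisions of Nakajima polytopes and non-commutative crepant resolutions of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C14; Secondary 14A22, 14F08, 14M10, 14M25, 52B20}
\keywords{non-commutative crepant resolutions, toric rings, complete intersections, Nakajima polytopes, tilting complexes}

\begin{abstract}
Van den Bergh conjectured that every Gorenstein toric ring has a non-commutative crepant resolution (NCCR).
We prove this for all normal toric complete intersections, with no restriction on the dimension or the class group.
First, we show that the polytope of such a ring can be cut recursively by hyperplanes into tiles of a special kind.
Second, the cuts give an ordered list of line bundles on a crepant resolution, each of which has no self-extensions modulo its predecessors.
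Finally, we turn this list into a tilting complex, whose endomorphism ring is the required NCCR.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
The goal of this paper is to construct non-commutative crepant resolutions of all normal toric complete intersections.
We work over an algebraically closed field $\kk$ of characteristic $0$. A toric ring means a normal affine monoid algebra over $\kk$.

Let $R$ be a Gorenstein normal domain and $M\neq0$ a finitely generated reflexive $R$-module.
The ring $\End_R(M)$ is a \emph{non-commutative crepant resolution} (NCCR) of $R$ if it has finite global dimension and is a maximal Cohen--Macaulay (MCM) $R$-module \cite{VdB2}.
The central existence problem in the toric case is the following.

\begin{conj}[{Van den Bergh; see \cite[Conjecture 2.3]{Mal}}]\label{conj}
Every Gorenstein toric ring has an NCCR.
\end{conj}

The conjecture is known, among other cases, for:
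\begin{itemize}
\item rings whose class group has rank at most one (\cite{VdB2,Tom,MS});
\item rings of dimension three (\cite{Bro,IU,SVdB2});
\item invariant rings of quasi-symmetric torus representations (\cite{SVdB});
\item certain Hibi rings (\cite{HN,NY,HaN});
\item the Gorenstein edge rings of complete multipartite graphs (\cite{HM}).
\end{itemize}
On the commutative side, Dais, Haase and Ziegler \cite{DHZ} proved that every toric complete intersection has a projective crepant resolution.
These rings have arbitrarily large dimension and class group. To our knowledge, Conjecture~\ref{conj} has been open for them.

Our construction has some resemblance to the method of Higashitani and Matsushita \cite{HM}, which builds on \cite{SVdB}.
They select finitely many divisor classes whose differences are MCM, and then reach the other classes one at a time, in a suitable order, by Koszul complexes.
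We also use an ordered list and Koszul complexes, but with a weaker condition on differences.
We ask only that each class have no self-extensions \emph{after the earlier classes have been set to zero}.
This condition can be checked by induction on the dimension.
The remaining extensions are then removed by taking cones, which may produce summands of higher rank.
For general Gorenstein toric rings, summands of rank one are known not to suffice \cite{SVdB1}.

Removing extensions in this way goes back to \cite{VdB1} for fibres of dimension one, and to \cite{TU,HP} in dimension two.
The form that we use is the silting reduction of Iyama and Yang \cite{IY}.

\subsection{Toric complete intersections and Nakajima polytopes}
Let $\Aff_n\cong\ZZ^{n+1}$ be the group of affine functions on $\RR^n$ with integer coefficients.
For an $n$-dimensional lattice polytope $P\subset\RR^n$, put
\[
R_P=\kk[\,\chi^u : u\in\Aff_n,\ u\ge0\text{ on }P\,].
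\]
This is a Gorenstein toric ring of dimension $n+1$.
If $0\neq m\in\Aff_n$ is non-negative on $P$, put
\[
P[m]=\{(x,t)\in P\times\RR : 0\le t\le m(x)\}.
\]
Then $R_{P[m]}\cong R_P[a,b]/(ab-\chi^m)$.
A \emph{Nakajima polytope} is a polytope $P_n$ obtained from the point $P_0=\RR^0$ by successive steps $P_k=P_{k-1}[m_k]$.

\begin{thm}[{\cite{NH}; see also \cite[Section 4]{DHZ}}]\label{thm:nakajima}
Let $R\neq\kk$ be a toric ring whose only units are the constants.
Then $R$ is a local complete intersection if and only if $R\cong R_P$ for a Nakajima polytope $P$.
\end{thm}

\subsection{Main results}
Let $\Sigma$ be a unimodular triangulation of $P\subset\RR^n$.
For a vertex $v$, let $\delta_v$ be the function that is affine on each simplex, equals $1$ at $v$, and vanishes at the other vertices.

\begin{defi}
A \emph{piece} is an $(n+1)$-dimensional convex polytope $Q\subset P\times\RR$.
It is a \emph{tile of type $v$} if its fibre over each $x\in P$ has length $\delta_v(x)$, where an empty fibre has length $0$.
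A \emph{cut} replaces $Q$ by
\[
Q^-=Q\cap\{t\le\ell(x)\}\quad\text{and}\quad Q^+=Q\cap\{t\ge\ell(x)\},
\]
where $\ell\in\Aff_n$ and both $Q^-$ and $Q^+$ are pieces.
A \emph{division} of $Q$ over $\Sigma$ is a finite sequence of cuts, each applied to one of the pieces present, that starts with $Q$ and ends with tiles only.
\end{defi}

A division of $P[m]$ induces a unimodular triangulation of $P[m]$ (Lemma~\ref{lem:stack}).
Our first result says that this construction can be repeated indefinitely.

\begin{thm}\label{main1}
Let $P_0,\dots,P_n$ be the polytopes defining a Nakajima polytope.
There are regular unimodular triangulations $\Sigma_k$ of $P_k$ such that, for $k\ge1$, the triangulation $\Sigma_k$ is induced by a division of $P_k$ over $\Sigma_{k-1}$.
\end{thm}

Fix these triangulations. Let $\Pi\subset P_n$ be an $n$-dimensional convex polytope that is a union of simplices of $\Sigma_n$; the main case is $\Pi=P_n$.
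The cones over these simplices define a smooth toric variety $Y_\Pi$, and $Y_\Pi\to\Spec R_\Pi$ is a projective crepant resolution.

We write $D(Y)$ for the unbounded derived category of quasi-coherent sheaves on a variety $Y$.
Given a set $\calL$ of perfect complexes, let $\langle\calL\rangle$ be the localizing subcategory that it generates.
An object $G$ is \emph{rigid modulo $\calL$} if $\Hom(G,G[i])=0$ for all $i>0$ in the quotient $D(Y)/\langle\calL\rangle$.

\begin{thm}\label{main2}
There are line bundles $G_1=\calO,G_2,\dots,G_N$ on $Y_\Pi$ that generate $D(Y_\Pi)$ and such that each $G_i$ is rigid modulo $\{G_1,\dots,G_{i-1}\}$.
\end{thm}

\begin{thm}\label{main3}
The ring $R=R_\Pi$ has an MCM module $M$, with $R$ as a direct summand, such that $\Lambda=\End_R(M)$ is an NCCR of $R$.
Moreover, $D^b(\operatorname{mod}\Lambda)\simeq D^b(\operatorname{coh}Y_\Pi)$.
\end{thm}

\begin{cor}\label{cor}
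Every toric ring that is a local complete intersection has an NCCR.
\end{cor}

\begin{rem}
Corollary~\ref{cor} covers all hypersurfaces
\[
x_1\cdots x_p=y_1^{a_1}\cdots y_q^{a_q}\qquad(p,q,a_j\ge1),
\]
and all normal edge rings and Hibi rings that are complete intersections.
Since a Gorenstein ideal of codimension two in a regular local ring is a complete intersection, it also proves Conjecture~\ref{conj} in embedding codimension at most two.
We do not settle the conjecture for arbitrary polytopes, and we do not claim that $M$ is a direct sum of divisorial ideals.
\end{rem}

\subsection{Organization}
Section~\ref{sec:div} is combinatorial and proves Theorem~\ref{main1}.
Section~\ref{sec:pos} introduces a class of complexes that is stable under tensor products and push-forward, and attaches a line bundle to each cut.
Section~\ref{sec:order} proves Theorem~\ref{main2}.
Section~\ref{sec:NCCR} proves Theorem~\ref{main3} and Corollary~\ref{cor}.

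\section{Divisions of Nakajima polytopes}\label{sec:div}

\subsection{The triangulation induced by a division}
Let $\Sigma$ be a unimodular triangulation of $P$.
The closed star $\St(v)$ of a vertex $v$ is the closure of $\{\delta_v>0\}$.
A tile of type $v$ is the closure of its interior, so it projects onto $\St(v)$.

Fix a division of $P'=P[m]$ over $\Sigma$.
Number its tiles $S^1,\dots,S^r$ so that, for every cut, the tiles in $Q^-$ immediately precede those in $Q^+$.
Every piece occurring in the division is then a union of consecutive tiles.
Let $z_i$ be the type of $S^i$, and put
\[
s_i=\delta_{z_1}+\cdots+\delta_{z_i},\qquad \phi_i(x,t)=\max(0,t-s_i(x))\qquad(0\le i\le r).
\]
For $\Delta\in\Sigma$ and $1\le i\le r$, put
\[
\Delta^i=\{(x,t): x\in\Delta,\ s_{i-1}(x)\le t\le s_i(x)\}.
\]

\begin{lem}\label{lem:stack}
{\em (a)} We have $s_r=m$ and $S^i=\bigcup_{\Delta\ni z_i}\Delta^i$.

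{\em (b)} The $\Delta^i$ and their faces form a unimodular triangulation $\Sigma'$ of $P'$.
Its vertices are the points $(v,j)$, where $v$ is a vertex of $\Sigma$ and $j\in\{0,\dots,m(v)\}$.
The projection $P'\to P$ maps simplices onto simplices, and each $\phi_i$ is affine on each simplex.

{\em (c)} If $\Sigma$ is regular, then so is $\Sigma'$.
\end{lem}

\begin{proof}
(a) The fibres of the tiles over $x$ are intervals that cover $[0,m(x)]$.
Any two tiles are separated by a cut, so the non-empty fibres occur in increasing order and have disjoint interiors.
The $i$-th has length $\delta_{z_i}(x)$.
Hence $s_r=m$, and the fibre of $S^i$ is $[s_{i-1}(x),s_i(x)]$ whenever $\delta_{z_i}(x)>0$.
Taking closures proves (a).

(b) The set $\Delta^i$ is the unimodular simplex spanned by the graph of $s_i$ over $\Delta$ and, if $z_i\in\Delta$, the point $(z_i,s_i(z_i)-1)$.
We have $\Delta^i\cap\Gamma^i=(\Delta\cap\Gamma)^i$.
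For $i<j$, the intersection $\Delta^i\cap\Gamma^j$ is the graph of $s_i$ over the face of $\Delta\cap\Gamma$ spanned by the vertices other than $z_{i+1},\dots,z_{j-1}$.
Both intersections are common faces. The other assertions are clear.

(c) If $\phi$ is strictly convex with respect to $\Sigma$, then $c\phi(x)+\sum_i\phi_i(x,t)$ is strictly convex with respect to $\Sigma'$ for $c\gg0$.
Indeed, the first term dominates across vertical walls.
Across the other walls the first term is affine and the second is strictly convex.
\end{proof}

Triangulations of this staircase type are used in \cite{DHZ}.
The additional feature that we need is that the staircase comes from cuts by hyperplanes.

\subsection{Proof of Theorem~\ref{main1}}
For a piece $Q$ and $\ell\in\Aff_n$, let $Q+\ell$ be the image of $Q$ under $(x,t)\mapsto(x,t+\ell(x))$.
Suppose that a tile $S_v$ of type $v$ has been chosen for every vertex $v$ of $\Sigma$.
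Call a piece \emph{divisible} if it has a division whose tiles are all of the form $S_v+\ell$.
Call the system $(S_v)$ \emph{complete} if $P[m]$ is divisible for every $m\in\Aff_n\setminus\{0\}$ that is non-negative on $P$.

For the point $P_0$, the single tile $[0,1]$ is a complete system.
Theorem~\ref{main1} therefore follows from Lemma~\ref{lem:stack} and the next proposition.

\begin{prop}\label{prop:complete}
Let $(S_v)$ be a complete system for $\Sigma$.
Choose a division of $P'=P[m]$ into tiles of the form $S_v+\ell$, and let $\Sigma'$ be the induced triangulation.
Then $\Sigma'$ has a complete system.
\end{prop}

\begin{proof}
We use coordinates $(x,t,\xi)$ on $P'\times\RR$. For a piece $Q\subset P\times\RR$, put
\[
\widetilde Q=\{(x,t,\xi)\in P'\times\RR:(x,\xi)\in Q\}.
\]
Since $s_r=m$, the chosen division has $m(v)$ tiles of type $v$.
Write them in increasing order as $S_v+\ell_{v,1},\dots,S_v+\ell_{v,m(v)}$. Then
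\begin{equation}\label{eq:mono}
\ell_{v,1}\le\cdots\le\ell_{v,m(v)}\quad\text{on }\St(v).
\end{equation}
For each vertex $(v,j)$ of $\Sigma'$, define
\begin{equation}\label{eq:newtile}
S_{(v,j)}=\{(x,t,\xi)\in\widetilde{S_v}: t-\ell_{v,j+1}(x)\le\xi\le t-\ell_{v,j}(x)\}.
\end{equation}
Here the upper bound is omitted if $j=0$, and the lower bound is omitted if $j=m(v)$.
We divide the proof into four steps.

\medskip
\noindent(a) \emph{$S_{(v,j)}$ is a tile of type $(v,j)$.}
For $1\le j\le m(v)$, let $\gamma_j(x,t)$ be the length of the part of the fibre of $S_v$ over $x$ on which $\xi\le t-\ell_{v,j}(x)$.
Put $\gamma_0=\delta_v(x)$ and $\gamma_{m(v)+1}=0$.
By \eqref{eq:mono}, the fibre of $S_{(v,j)}$ over $(x,t)$ has length $\gamma_j-\gamma_{j+1}$.

If $S_v+\ell_{v,j}=S^i$, then $\gamma_j$ is the length of the part of the fibre of $S^i$ below $t$. Thus $\gamma_j=\phi_{i-1}-\phi_i$.
This function is affine on the simplices of $\Sigma'$.
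It equals $1$ at the vertices $(v,j')$ with $j'\ge j$, and it vanishes at all other vertices.
Hence $\gamma_j=\sum_{j'\ge j}\delta_{(v,j')}$, and this also holds for $j=0$ and $j=m(v)+1$.
Therefore $\gamma_j-\gamma_{j+1}=\delta_{(v,j)}$.

\medskip
\noindent(b) \emph{If $Q$ is divisible, then so is $\widetilde Q$.}
Pulling back the cuts of $Q$ reduces us to the case $Q=S_v$.
By \eqref{eq:mono}, the successive cuts along $\xi=t-\ell_{v,j}(x)$, for $j=1,\dots,m(v)$, divide $\widetilde{S_v}$ into the tiles $S_{(v,j)}$.

\medskip
\noindent(c) \emph{The pieces $P'[t]$ and $P'[m-t]$ are divisible.}
Apply (b) to the chosen division of $P'$.
This gives a division of $\widetilde{P'}=\{0\le\xi\le m(x)\}$ with tiles $S_{(v,j)}+\ell_{v,i}$, where $1\le i\le m(v)$ and $0\le j\le m(v)$.
By \eqref{eq:mono} and \eqref{eq:newtile}, on such a tile we have
\begin{align*}
\xi&\le t-\ell_{v,j}+\ell_{v,i}\le t&&\text{if }i\le j,\\
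\xi&\ge t-\ell_{v,j+1}+\ell_{v,i}\ge t&&\text{if }i>j.
\end{align*}
So the pieces $\{0\le\xi\le t\}$ and $\{t\le\xi\le m(x)\}$ are unions of tiles of this division.

Any piece $Q'$ that is a union of tiles of a division is itself divided into those tiles: intersect all pieces with $Q'$, and discard the cuts for which one side becomes lower-dimensional.
Hence $P'[t]$ and $P'[m-t]+t$ are divisible.

\medskip
\noindent(d) \emph{The system is complete.}
Let $y=y_0(x)+at$ be a non-zero element of $\Aff_{n+1}$ that is non-negative on $P'$.
If $a\ge0$, then $y_0\ge0$ on $P$.
If $a<0$, then $y=(y_0+am)+|a|(m-t)$ with $y_0+am\ge0$ on $P$.
Thus $y$ is a sum of non-zero functions $y_1,\dots,y_e$, each of which is $t$, or $m-t$, or a non-negative integral affine function on $P$.
Each $P'[y_i]$ is divisible by (b) or (c).
Cutting $P'[y]$ along the graphs of the partial sums $y_1+\cdots+y_i$ gives translates of these pieces.
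\end{proof}

\begin{ex}
For $P_1=[0,2]$, formula \eqref{eq:newtile} gives
\[
S_j=\{(x,t)\in P_1\times\RR:\max(0,x-j)\le t\le\min(1,x-j+1)\}\qquad(j=0,1,2).
\]
The square $P_1[2]$ is divided into $S_2,S_1,S_0,S_2+1,S_1+1,S_0+1$.
The triangle $P_1[x]$ is the union of $S_2,S_1,S_2+1$.
To divide $P_1[2x]$, we first cut along $t=x$ and then divide both halves like $P_1[x]$.

The hexagon $\Pi=\{|t-x|\le1\}$ in the square is also a union of tiles.
Its ring is the anticanonical ring of the del Pezzo surface of degree six. So the rings in Theorem~\ref{main3} need not be complete intersections.
\end{ex}

\section{Positive complexes and the line bundles of a division}\label{sec:pos}

From now on, all push-forwards, pull-backs and tensor products are derived.
We freely use the projection formula and the fact that push-forward commutes with direct sums \cite{Nee}.

\subsection{Preliminaries on convex functions}
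Let $\Sigma$ be a regular unimodular triangulation of $P$.
Let $Y=Y_P$ be the smooth quasi-projective toric variety defined by the cones over $\Sigma$, with affine charts $U_\Delta$ and toric divisors $D_v$.

A convex subcomplex $Q\subset P$ defines an open subset $Y_Q\subset Y$, which is the torus if $Q=\emptyset$.
By convexity, $Q$ contains every simplex whose vertices it contains.
So $Y_Q$ is the complement of the Cartier divisor $\sum_{v\notin Q}D_v$, and the inclusion $j\colon Y_Q\to Y$ is an affine morphism.

Let $f$ be a function on the vertices of $\Sigma$ with values in $\ZZ\cup\{\infty\}$.
Define a flat quasi-coherent sheaf $\calO(f)$ by
\[
\Gamma(U_\Delta,\calO(f))=\bigoplus_u\kk\chi^u,
\]
where $u\in\Aff_n$ runs over the functions with $u(v)+f(v)\ge0$ for all vertices $v$ of $\Delta$.
If $f$ is finite, this is the line bundle $\calO(\sum f(v)D_v)$.
In general $\calO(f)\otimes\calO(f')=\calO(f+f')$.

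We extend $f$ to $P$ by $f(\sum c_vv)=\sum c_vf(v)$ on each simplex, where $0\cdot\infty=0$.
We call $f$ \emph{convex} if this extension is convex.
For a convex subcomplex $Q$, let $\iota_Q$ be $0$ on $Q$ and $\infty$ elsewhere. This function is convex. For $E\in D(Y)$, put
\[
E_Q=E\otimes\calO(\iota_Q)=j_*j^*E.
\]

\begin{defi}
The \emph{positive} complexes form the smallest strictly full subcategory of $D(Y)$ that contains $\calO(f)$ for every convex $f$ and is closed under direct sums, extensions and the shift $[1]$.
\end{defi}

A cone of a morphism $E\to E'$ is an extension of $E[1]$ by $E'$.
So positive complexes are closed under cones and under homotopy colimits of sequences.
They are also closed under tensor products, because a sum of convex functions is convex.

For the rest of this section, fix a division of $P'=P[m]$ over $\Sigma$ and keep the notation of Section~\ref{sec:div}.
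Let $\pi\colon Y'\to Y$ be the toric morphism given by the projection from $\Sigma'$ to $\Sigma$.

\begin{lem}\label{lem:push}
The functor $\pi_*$ sends positive complexes to positive complexes.
\end{lem}

\begin{proof}
It suffices to treat $\calO(f)$ with $f$ convex on $P'$.
Let $Q$ be the convex subcomplex on which $f$ is finite.
The cohomology of $\calO(f)$ on $\pi^{-1}(U_\Delta)$ is that of a line bundle on the toric variety of $Q\cap(\Delta\times\RR)$.
This fan has convex support and $f$ is convex on it.
So the higher cohomology is zero by Demazure vanishing \cite[Theorem 9.2.3]{CLS}.
Sorting the characters by the coefficient $e$ of $t$, we obtain
\[
\pi_*\calO(f)=\bigoplus_{e\in\ZZ}\calO(f_e),\qquad f_e(v)=\min_{0\le j\le m(v)}\bigl(f(v,j)+ej\bigr).
\]

It remains to show that $f_e$ is convex.
The function $F_e(x)=\min_t(f(x,t)+et)$ is convex on $P$, and it agrees with $f_e$ at the vertices.
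Hence $F_e\le f_e$.
On the other hand, $f(x,t)+et\ge f_e(x)$ at the vertices of $\Sigma'$.
Since the projection is simplicial, the same inequality holds on all of $P'$.
Thus $f_e=F_e$.
\end{proof}

\subsection{The line bundles of a division}
The division consists of $r-1$ cuts.
Let $\calQ_i$ be the set of pieces present after the first $i-1$ cuts. Thus $\calQ_1=\{P'\}$, and $\calQ_r$ is the set of tiles.
Let the $i$-th cut divide $Q_i\in\calQ_i$ into $Q_i^-$ and $Q_i^+$ along $t=\ell_i(x)$, and let $S^{c(i)}$ be the last tile in $Q_i^-$.
All these pieces are convex subcomplexes of $\Sigma'$.

On the vertical edges of $Q_i$, both $\phi_{c(i)}$ and $\max(0,t-\ell_i)$ have slope $0$ in $Q_i^-$ and slope $1$ in $Q_i^+$.
So we can choose an integer-valued function $\psi_i$ on the vertices of $\Sigma$ such that
\begin{equation}\label{eq:Li}
\phi_{c(i)}(x,t)+\psi_i(x)=\max(0,t-\ell_i(x))\quad\text{on }Q_i.
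\end{equation}
Define line bundles on $Y'$ by
\[
L_0=\calO,\qquad L_i=\calO(\phi_{c(i)}+\psi_i)\quad(1\le i<r).
\]

By \eqref{eq:Li}, the characters $1$ and $\chi^{\ell_i-t}$ are sections of $L_i$ on $Y'_{Q_i}$.
They are invertible exactly on $Y'_{Q_i^-}$ and on $Y'_{Q_i^+}$, respectively.
They therefore define a morphism
\begin{equation}\label{eq:pencil}
\rho_i\colon Y'_{Q_i}\to\PP^1\quad\text{with}\quad\rho_i^*\calO(1)\cong L_i|_{Y'_{Q_i}},
\end{equation}
under which the two standard affine charts pull back to $Y'_{Q_i^-}$ and $Y'_{Q_i^+}$.

We call a line bundle \emph{horizontal on $Q$} if its restriction to $Y'_Q$ is isomorphic to the pull-back of a line bundle on $Y$.

\begin{lem}\label{lem:L}
{\em (a)} For $j<i\le r$, the bundle $L_j$ is horizontal on every $Q\in\calQ_i$.
For $1\le i<r$, the bundle $L_i$ is horizontal on every $Q\in\calQ_i\setminus\{Q_i\}$.

{\em (b)} For $1\le i<r$, the complexes $(L_i)_{Q_i}$ and $(L_i^{-1})_{Q_i}[1]$ are positive.
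\end{lem}

\begin{proof}
(a) The case of $L_0$ is trivial.
In the other cases, let $c$ be the index $c(j)$ or $c(i)$ in question.
The piece $Q$ is a union of consecutive tiles and does not contain both $S^c$ and $S^{c+1}$.
So on $Q$ the function $\phi_c$ equals either $0$ or $t-s_c(x)$.
The assertion follows because $\calO(t)\cong\calO$.

(b) The first complex is $\calO(f)$ for the convex function $f=\iota_{Q_i}+\max(0,t-\ell_i)$.
The pencil \eqref{eq:pencil} gives the Koszul complex
\[
0\longrightarrow(L_i^{-1})_{Q_i}\longrightarrow\calO(\iota_{Q_i})^{\oplus2}\longrightarrow(L_i)_{Q_i}\longrightarrow0.
\]
So the second complex is a cone of a morphism between positive complexes.
\end{proof}

\begin{lem}\label{lem:split}
Let $1\le i\le r$ and $E\in D(Y')$. The following are equivalent:
\begin{itemize}
\item[(a)] $\pi_*(E\otimes L_j^{-1})=0$ for all $0\le j<i$;
\item[(b)] $\pi_*E_Q=0$ for all $Q\in\calQ_i$.
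\end{itemize}
Suppose that they hold. Then $E\cong\bigoplus_{Q\in\calQ_i}E_Q$.
If $i=r$, then $E=0$. If $i<r$, then
\begin{equation}\label{eq:local}
\pi_*(E\otimes L_i^{-1})\cong\pi_*(E_{Q_i}\otimes L_i^{-1}).
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be a tile or a wall $Q_i^-\cap Q_i^+$.
For $\Delta\in\Sigma$, the set $W\cap(\Delta\times\RR)$ is a convex subcomplex of a single simplex: of $\Delta^j$ if $W=S^j$, and of the graph of $s_{c(i)}$ over $\Delta$ if $W$ is a wall.
It is therefore a face or empty. Hence $Y'_W\to Y$ is an affine morphism, and
\begin{equation}\label{eq:cons}
\pi_*E_W=0\quad\Longrightarrow\quad E_W=0.
\end{equation}

Next, consider a single cut.
Let $E'\in D(\PP^1\times Y)$ be the push-forward of $E|_{Y'_{Q_i}}$ under $(\rho_i,\pi)$.
By the resolution of the diagonal of $\PP^1$, we have $E'=0$ if and only if both $E'$ and $E'(-1)$ push forward to zero on $Y$.
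Also, $E'=0$ if and only if $E'$ vanishes on the two charts $\mathbb A^1\times Y$, which are affine over $Y$.
Thus
\begin{equation}\label{eq:onecut}
\pi_*E_{Q_i}=\pi_*(E_{Q_i}\otimes L_i^{-1})=0
\quad\Longleftrightarrow\quad
\pi_*E_{Q_i^-}=\pi_*E_{Q_i^+}=0.
\end{equation}
In this case $E'$ vanishes on $\mathbb G_m\times Y$, so $\pi_*E_W=0$ for $W=Q_i^-\cap Q_i^+$.
By \eqref{eq:cons} and the Mayer--Vietoris triangle,
\begin{equation}\label{eq:MV}
E_{Q_i}\cong E_{Q_i^-}\oplus E_{Q_i^+}.
\end{equation}

We now prove the equivalence and the decomposition by induction on $i$. Both are trivial for $i=1$.
Assume them for some $i<r$.
If $E$ satisfies the conditions for $i$, then the decomposition and Lemma~\ref{lem:L}(a) give \eqref{eq:local}.
Each of (a) and (b) for $i+1$ implies the conditions for $i$; for (b) this follows from \eqref{eq:onecut}.
Now \eqref{eq:local} and \eqref{eq:onecut} show that (a) and (b) are equivalent for $i+1$, and \eqref{eq:MV} gives the decomposition.
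Finally, the assertion for $i=r$ follows from \eqref{eq:cons}.
\end{proof}

\section{Ordering the line bundles}\label{sec:order}

Let $Y_k$ be the toric variety of $\Sigma_k$, and put $Y=Y_\Pi$. We have morphisms
\[
Y\longrightarrow Y_n\longrightarrow Y_{n-1}\longrightarrow\cdots\longrightarrow Y_0=\mathbb A^1,
\]
the first of which is an affine open immersion.
Let $p_k\colon Y\to Y_k$ be the composite, and put $\Pic_k=p_k^*\Pic Y_k$.
Since $Y_k$ is quasi-projective, its line bundles generate $D(Y_k)$.

\subsection{Preliminaries on localization}
Let $\calL$ be a set of perfect complexes on $Y$, and put
\[
\calL^\perp=\{F\in D(Y):\RHom(L,F)=0\text{ for all }L\in\calL\}.
\]
This is a localizing subcategory.
Every $F\in D(Y)$ lies in a unique triangle
\[
F'\longrightarrow F\longrightarrow\lambda_\calL F\longrightarrow F'[1]
\]
with $F'\in\langle\calL\rangle$ and $\lambda_\calL F\in\calL^\perp$ (see \cite{BN,Nee}).
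The functor $\lambda_\calL$ depends only on $\calL^\perp$, and it identifies $D(Y)/\langle\calL\rangle$ with $\calL^\perp$.
In particular, $G$ is rigid modulo $\calL$ if and only if $\Hom(G,\lambda_\calL G[i])=0$ for all $i>0$.

Call $\calL$ \emph{$k$-stable} if $\calL^\perp$ is stable under tensoring with $\Pic_k$.
Then $\langle\calL\rangle$, the left orthogonal of $\calL^\perp$, is stable as well.
Both categories are localizing, so both are stable under tensoring with $p_k^*K$ for every $K\in D(Y_k)$. Hence
\begin{equation}\label{eq:linear}
\lambda_\calL(F\otimes p_k^*K)\cong\lambda_\calL F\otimes p_k^*K.
\end{equation}

\begin{defi}
A line bundle $G$ on $Y$ is \emph{$k$-positive modulo $\calL$} if $\calL$ is $k$-stable and $p_{k*}(G^{-1}\otimes\lambda_\calL G)$ is a positive complex on $Y_k$.
\end{defi}

Positive complexes on $\mathbb A^1$ have no cohomology in positive degrees.
So a line bundle that is $0$-positive modulo $\calL$ is rigid modulo $\calL$.

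\subsection{Proof of Theorem~\ref{main2}}
The next proposition lowers $k$ by one. It is the main step of the proof.

\begin{prop}\label{prop:key}
Let $k\ge1$, and let $G$ be $k$-positive modulo $\calL$.
Let $L_0,\dots,L_{r-1}$ be the line bundles on $Y_k$ attached to the division of $P_k$. For $0\le i\le r$, put
\[
\calL_i=\calL\cup\bigcup_{j<i}\bigl(G\otimes p_k^*L_j\otimes\Pic_{k-1}\bigr).
\]
Then:
\begin{itemize}
\item[(a)] $\calL_r^\perp=(\calL\cup(G\otimes\Pic_k))^\perp$;
\item[(b)] for $0\le i<r$, the bundle $G\otimes p_k^*L_i$ is $(k-1)$-positive modulo $\calL_i$.
\end{itemize}
\end{prop}

\begin{proof}
After tensoring with $G^{-1}$, we may assume that $G=\calO$.
Write $p=p_k$, $\pi\colon Y_k\to Y_{k-1}$ and $q=\pi p$. Put
\[
A=\lambda_\calL\calO,\qquad B=p_*A.
\]
By hypothesis, $B$ is positive.
Each $\calL_i$ is $(k-1)$-stable, and by adjunction
\begin{equation}\label{eq:perp}
\calL_i^\perp=\{F\in\calL^\perp:\pi_*(p_*F\otimes L_j^{-1})=0\text{ for all }j<i\}.
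\end{equation}
For $i=r$, Lemma~\ref{lem:split} shows that this is $\{F\in\calL^\perp:p_*F=0\}$. This proves (a).

For $i=0$, assertion (b) says that $\pi_*B$ is positive, which holds by Lemma~\ref{lem:push}.
So let $1\le i<r$, and put
\[
L=L_i,\qquad Q=Q_i,\qquad F=\lambda_{\calL_i}(p^*L),\qquad F_Q=F\otimes p^*\calO(\iota_Q).
\]
We must show that $q_*(F\otimes p^*L^{-1})$ is positive.
By \eqref{eq:perp}, Lemma~\ref{lem:split} applies to $E=p_*F$. It gives
\begin{equation}\label{eq:reduce}
q_*F_Q=0,\qquad q_*(F\otimes p^*L^{-1})\cong q_*(F_Q\otimes p^*L^{-1}).
\end{equation}
We shall construct $F_Q$ by repeatedly taking cones, and follow positivity through the construction.

\medskip
\noindent\emph{Step 1: a universal property of $F_Q$.}
Let $\calC$ be the localizing subcategory of those $X\in\calL^\perp$ for which $X\to X\otimes p^*\calO(\iota_Q)$ is an isomorphism.
Such an $X$ is the push-forward of its restriction to $p^{-1}((Y_k)_Q)$.
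Together with \eqref{eq:linear}, this gives
\begin{equation}\label{eq:adj}
A\otimes p^*K_Q\in\calC,\qquad\Hom(A\otimes p^*K_Q,X)=\Hom(p^*K,X)
\end{equation}
for all $K\in D(Y_k)$ and $X\in\calC$.
In particular, $q_*\colon\calC\to D(Y_{k-1})$ has the left adjoint
\[
\Theta(K)=A\otimes p^*\calO(\iota_Q)\otimes q^*K.
\]

Let $\calC_0=\{X\in\calC:q_*X=0\}$.
By \eqref{eq:reduce}, we have $F_Q\in\calC_0$.
The bundles $L_j$ with $j<i$ are horizontal on $Q$, by Lemma~\ref{lem:L}(a).
So \eqref{eq:perp} shows that $\calC_0\subset\calL_i^\perp$.
Consequently, for $X\in\calC_0$,
\begin{equation}\label{eq:univ}
\Hom(F_Q,X)=\Hom(F,X)=\Hom(p^*L,X).
\end{equation}

\medskip
\noindent\emph{Step 2: a construction of $F_Q$.}
Put $X_0=A\otimes p^*L_Q$.
Define $X_{j+1}\in\calC$ as a cone of the counit:
\begin{equation}\label{eq:cell}
\Theta(q_*X_j)\longrightarrow X_j\longrightarrow X_{j+1}\longrightarrow\Theta(q_*X_j)[1].
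\end{equation}
Let $X_\infty$ be the homotopy colimit of the $X_j$.
The counit becomes a split epimorphism after applying $q_*$.
So all the maps $q_*X_j\to q_*X_{j+1}$ are zero, and $X_\infty\in\calC_0$.

For $X\in\calC_0$, there are no non-zero morphisms from any $\Theta(K)$ to any shift of $X$.
By the Milnor sequence and \eqref{eq:adj}, we obtain
\[
\Hom(X_\infty,X)=\Hom(X_0,X)=\Hom(p^*L,X).
\]
Comparing with \eqref{eq:univ} gives $X_\infty\cong F_Q$.

\medskip
\noindent\emph{Step 3: positivity.}
Put
\[
B^0=\pi_*B_Q,\qquad B^+=\pi_*(B\otimes L_Q),\qquad B^-=\pi_*(B\otimes(L^{-1})_Q).
\]
By Lemmas~\ref{lem:push} and~\ref{lem:L}(b), the complexes $B^0$, $B^+$ and $B^-[1]$ are positive.
Let
\[
K_j=q_*X_j,\qquad C_j=q_*(X_j\otimes p^*L^{-1}).
\]
Then $K_0=B^+$ and $C_0=B^0$.
By the projection formula, \eqref{eq:cell} yields triangles
\begin{gather*}
K_j\longrightarrow K_{j+1}\longrightarrow B^0\otimes K_j[1]\longrightarrow K_j[1],\\
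C_j\longrightarrow C_{j+1}\longrightarrow B^-[1]\otimes K_j\longrightarrow C_j[1].
\end{gather*}
The first shows by induction that every $K_j$ is positive.
The second then shows that every $C_j$ is positive.
Hence their homotopy colimit $q_*(F_Q\otimes p^*L^{-1})$ is positive.
By \eqref{eq:reduce}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We prove the following by induction on $k$.
If $G$ is $k$-positive modulo $\calL$, then there are line bundles $G_1=G,G_2,\dots,G_N$ such that each $G_i$ is rigid modulo $\calL\cup\{G_1,\dots,G_{i-1}\}$ and
\[
(\calL\cup\{G_1,\dots,G_N\})^\perp=(\calL\cup(G\otimes\Pic_k))^\perp.
\]
For $k=0$, take $N=1$; note that $\Pic_0$ is trivial.
For $k\ge1$, apply the induction hypothesis to $G\otimes p_k^*L_i$ and $\calL_i$ for $i=0,\dots,r-1$, using Proposition~\ref{prop:key}(b).
Then concatenate the resulting lists.
This is legitimate because rigidity modulo a set depends only on its right orthogonal.
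Proposition~\ref{prop:key}(a) gives the required equality.

Now $p_{n*}\calO_Y=\calO(\iota_\Pi)$ is positive, so $\calO_Y$ is $n$-positive modulo the empty set.
Moreover $\Pic_n^\perp=0$, because $p_n$ is affine.
The theorem follows.
\end{proof}

\begin{rem}
The list is explicit.
Write $L^{(k)}_i$ for the pull-backs to $Y$ of the line bundles attached to the division of $P_k$.
Then the list consists of all products $L^{(n)}_{i_n}\otimes\cdots\otimes L^{(1)}_{i_1}$, ordered lexicographically by $(i_n,\dots,i_1)$.
\end{rem}

\section{NCCRs of toric complete intersections}\label{sec:NCCR}

Let $R=R_\Pi$ and $Y=Y_\Pi$, and let $f\colon Y\to\Spec R$ be the resolution.
Since $f$ is proper, $\bigoplus_i\Hom(E,E'[i])$ is a finitely generated $R$-module for all perfect complexes $E$ and $E'$.
We call a perfect complex $T$ \emph{presilting} if $\Hom(T,T[i])=0$ for all $i>0$.

\subsection{Preliminaries on presilting complexes}
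The following lemma is an instance of silting reduction \cite{IY}. We include a proof.

\begin{lem}\label{lem:IY}
Let $T$ be presilting, and let $G$ be a perfect complex that is rigid modulo $\{T\}$.
Then there is a perfect complex $G'$ such that $T\oplus G'$ is presilting and $\langle T,G'\rangle=\langle T,G\rangle$.
\end{lem}

\begin{proof}
We modify $G$ by taking cones with shifts of copies of $T$.
This changes neither $\langle T,G\rangle$ nor the image of $G$ in $D(Y)/\langle T\rangle$.

Suppose that $a>0$ is maximal with $\Hom(T,G[a])\neq0$.
Generators of this $R$-module give a morphism $T^{\oplus e}[-a]\to G$.
Its cone $G_1$ satisfies $\Hom(T,G_1[i])=0$ for all $i\ge a$.
Repeating this, we may assume that
\begin{equation}\label{eq:van1}
\Hom(T,G[i])=0\quad\text{for all }i>0.
\end{equation}

Suppose next that $b>0$ is maximal with $\Hom(G,T[b])\neq0$.
Generators of this module give a triangle
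\[
T^{\oplus e}[b-1]\longrightarrow G_1\longrightarrow G\longrightarrow T^{\oplus e}[b].
\]
Then $\Hom(G_1,T[i])=0$ for all $i\ge b$.
Since $b-1\ge0$, the complex $G_1$ still satisfies \eqref{eq:van1}.
Repeating this, we may also assume that
\begin{equation}\label{eq:van2}
\Hom(G,T[i])=0\quad\text{for all }i>0.
\end{equation}

It remains to show that $G$ is now presilting.
Put $X_0=G$.
Let $X_{j+1}$ be a cone of the evaluation map to $X_j$ from the direct sum of one copy of $T[a]$ for each $a\ge0$ and each morphism $T[a]\to X_j$.
By induction, every $X_j$ satisfies \eqref{eq:van1}.
So $X_j\to X_{j+1}$ induces zero on $\Hom(T[a],-)$ for all $a\in\ZZ$, and the homotopy colimit of the $X_j$ is $\lambda_{\{T\}}G$.

By \eqref{eq:van2} and the compactness of $G$, the maps $\Hom(G,X_j[i])\to\Hom(G,X_{j+1}[i])$ are injective for $i>0$.
Hence $\Hom(G,G[i])$ embeds into $\Hom(G,\lambda_{\{T\}}G[i])$, which is zero by rigidity.
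\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
Apply Lemma~\ref{lem:IY} successively to the line bundles of Theorem~\ref{main2}, starting with $T=G_1=\calO_Y$.
We obtain a presilting complex $T$ that generates $D(Y)$ and has $\calO_Y$ as a direct summand.
Put $\Lambda=\End(T)$.
The passage from such a complex to an NCCR is standard (compare \cite{VdB2,IW}), and we give the details.

\medskip
\noindent(a) \emph{$T$ is tilting and $\Lambda$ is MCM.}
Both $Y$ and $\Spec R$ have trivial canonical sheaf, so $f^!R\cong\calO_Y$.
The complex $T^\vee\otimes T$ is self-dual.
Grothendieck duality therefore gives
\[
\RHom_R(\RHom(T,T),R)\cong\RHom(T,T).
\]
Since $\RHom(T,T)$ has cohomology only in degrees $\le0$, the left-hand side has cohomology only in degrees $\ge0$.
So $\RHom(T,T)=\Lambda$ is concentrated in degree $0$, and $\Ext^i_R(\Lambda,R)=0$ for all $i>0$.
As $R$ is Gorenstein, $\Lambda$ is MCM.

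\medskip
\noindent(b) \emph{$\Lambda$ is the endomorphism ring of an MCM module.}
The complex $M=\RHom(\calO_Y,T)$ is a direct summand of $\RHom(T,T)$.
So it is an MCM module, and it has $R$ as a direct summand.
The morphism $f$ is an isomorphism over an open set whose complement has codimension at least two.
Over this set, $T$ is the sheaf associated with $M$.
Thus the natural map $\Lambda\to\End_R(M)$ is an isomorphism in codimension one.
Both sides are reflexive, so it is an isomorphism.

\medskip
\noindent(c) \emph{$\Lambda$ has finite global dimension.}
By \cite{Kel}, the functor $\RHom(T,-)$ is an equivalence from $D(Y)$ to the derived category of $\Lambda$-modules.
The complex $T^\vee\boxtimes T$ generates $D(Y\times Y)$ by \cite[Lemma 3.4.1]{BVdB}.
Since $Y$ is smooth, the structure sheaf of the diagonal is perfect.
It is therefore a direct summand of a finite iterated extension of complexes $(T^\vee\boxtimes T)[j]$ with $|j|\le c$, for some $c$.

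Using these complexes as integral kernels, we see that every $F\in D(Y)$ is a direct summand of an iterated extension of complexes $\RHom(T,F)\otimes_\kk T[j]$ with $|j|\le c$.
If $F$ corresponds to a $\Lambda$-module $N$, these complexes correspond to shifts by $j$ of free $\Lambda$-modules.
Hence $\Ext^i_\Lambda(N,N')=0$ for all $i>c$ and all modules $N$ and $N'$.

\medskip
By (a), (b) and (c), the ring $\Lambda$ is an NCCR of $R$.
Restricting the equivalence in (c) to compact objects gives $D^b(\operatorname{coh}Y)\simeq D^b(\operatorname{mod}\Lambda)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Write the toric ring as $R_0\otimes_\kk\kk[\ZZ^e]$, where $R_0$ is a toric ring whose only units are the constants.
Then $R_0$ is a local complete intersection. If $R_0=\kk$, there is nothing to prove.
Otherwise $R_0\cong R_P$ for a Nakajima polytope $P$, by Theorem~\ref{thm:nakajima}.
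Theorem~\ref{main3} with $\Pi=P$ gives an NCCR $\End_{R_0}(M)$ of $R_0$.
Tensoring it with $\kk[\ZZ^e]$ gives an NCCR of the original ring.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} M. B\"okstedt and A. Neeman, Homotopy limits in triangulated categories, {\em Compositio Math.} {\bf 86} (1993), 209--234.
\bibitem{BVdB} A. Bondal and M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, {\em Mosc. Math. J.} {\bf 3} (2003), 1--36.
\bibitem{Bro} N. Broomhead, Dimer models and Calabi--Yau algebras, {\em Mem. Amer. Math. Soc.} {\bf 215} (2012), no. 1011.
\bibitem{CLS} D. A. Cox, J. B. Little and H. K. Schenck, Toric varieties, Graduate Studies in Mathematics {\bf 124}, Amer. Math. Soc., 2011.
\bibitem{DHZ} D. I. Dais, C. Haase and G. M. Ziegler, All toric local complete intersection singularities admit projective crepant resolutions, {\em Tohoku Math. J.} {\bf 53} (2001), 95--107; arXiv:math/9812025.
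\bibitem{HaN} N. Hanihara and Y. Nakajima, Non-commutative crepant resolutions via higher rank vector bundles, arXiv:2611.35649.
\bibitem{HM} A. Higashitani and K. Matsushita, Conic divisorial ideals and non-commutative crepant resolutions of edge rings of complete multipartite graphs, arXiv preprint, November 2020.
\bibitem{HN} A. Higashitani and Y. Nakajima, Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions, {\em Selecta Math.} {\bf 25} (2019).
\bibitem{HP} L. Hille and M. Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, {\em Ann. Inst. Fourier} {\bf 64} (2014), 625--644.
\bibitem{IU} A. Ishii and K. Ueda, Dimer models and the special McKay correspondence, {\em Geom. Topol.} {\bf 19} (2015), 3405--3466.
\bibitem{IW} O. Iyama and M. Wemyss, Singular derived categories of $\mathbb Q$-factorial terminalizations and maximal modification algebras, {\em Adv. Math.} {\bf 261} (2014), 85--121.
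\bibitem{IY} O. Iyama and D. Yang, Silting reduction and Calabi--Yau reduction of triangulated categories, {\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 7861--7898.
\bibitem{Kel} B. Keller, Deriving DG categories, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 27} (1994), 63--102.
\bibitem{Mal} A. Malter, Conic modules, secondary fans and non-commutative resolutions, arXiv:2603.23945.
\bibitem{MS} A. Malter and A. Sheshmani, Non-commutative crepant resolutions for (almost) simplicial toric algebras, arXiv:2602.21802.
\bibitem{NH} H. Nakajima, Affine torus embeddings which are complete intersections, {\em Tohoku Math. J.} {\bf 38} (1986), 85--98.
\bibitem{NY} Y. Nakajima, Non-commutative crepant resolutions of Hibi rings with small class group, {\em J. Pure Appl. Algebra} {\bf 223} (2019), 3461--3484.
\bibitem{Nee} A. Neeman, The Grothendieck duality theorem via Bousfield's techniques and Brown representability, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 205--236.
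\bibitem{SVdB} \v{S}. \v{S}penko and M. Van den Bergh, Non-commutative resolutions of quotient singularities for reductive groups, {\em Invent. Math.} {\bf 210} (2017), 3--67.
\bibitem{SVdB1} \v{S}. \v{S}penko and M. Van den Bergh, Non-commutative crepant resolutions for some toric singularities I, arXiv:1701.05255.
\bibitem{SVdB2} \v{S}. \v{S}penko and M. Van den Bergh, Non-commutative crepant resolutions for some toric singularities II, {\em J. Noncommut. Geom.} {\bf 14} (2020), 73--103.
\bibitem{TU} Y. Toda and H. Uehara, Tilting generators via ample line bundles, {\em Adv. Math.} {\bf 223} (2010), 1--29.
\bibitem{Tom} R. Tomonaga, Non-commutative crepant resolutions of toric singularities with divisor class group of rank one, arXiv:2510.26252.
\bibitem{VdB1} M. Van den Bergh, Three-dimensional flops and noncommutative rings, {\em Duke Math. J.} {\bf 122} (2004), 423--455.
\bibitem{VdB2} M. Van den Bergh, Non-commutative crepant resolutions, The Legacy of Niels Henrik Abel, Springer, Berlin, 2004, 749--770.
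\end{thebibliography}

\end{document}
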